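\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand{\ATL}{\textbf{ATL}}
\newcommand{\CTL}{\textbf{CTL}}
\newcommand{\coal}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\X}{{\bigcirc}}
\newcommand{\U}{\,\mathcal{U}\,}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\Delta}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\dPre}{\widetilde{\mathrm{Pre}}}
\newcommand{\Pos}{\mathit{Pos}}
\newcommand{\Neg}{\mathit{Neg}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\nx}{\mathsf{nx}}
\newcommand{\T}{\mathcal{T}^{\theta}}
\newcommand{\AX}{\mathsf{AX}}
\newcommand{\EX}{\mathsf{EX}}
\newcommand{\AG}{\mathsf{AG}}
\newcommand{\AF}{\mathsf{AF}}
\newcommand{\bit}[1]{\mathit{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
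\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The exponent of constructive satisfiability\\
for alternating-time temporal logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every satisfiable \ATL-formula of length $n$, over any
number of agents, has a model whose entire transition table has
$O(2^n)$ entries, and that $2^n/(\log n)^{O(1)}$ states may be
necessary. A tableau procedure decides satisfiability and builds such
a model in time $4^n n^{O(1)}$, while every procedure needs time
$2^n/n^{O(1)}$, unconditionally. When all eventualities are
cooperative, our procedure runs in time $2^{n+o(n)}$. For the full
logic, the best exponent, measured in atoms and modal subformulae,
equals that of succinct B\"uchi games.
\end{abstract}

\section{Introduction}

The Alternating-time temporal logic \ATL\ \cite{AHK} describes what
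coalitions of agents can achieve in a multiagent system. When a
formula is used as a specification, one wants to know whether some
system meets it and, if so, to obtain that system. This is the
\emph{constructive satisfiability problem}. Its cost has two parts:
the time needed to reach a verdict, and the size of the system that
has to be written down.

Satisfiability for \ATL\ is \textbf{ExpTime}-complete, both for a
fixed set of agents \cite{GD} and when the agents are part of the
input \cite{WLWW}. Goranko and Shkatov \cite{GS} gave a constructive
tableau procedure running in time $2^{O(n\log n)}$ on formulae of
length $n$. The logarithm comes from the agents. Each of $k$ agents
receives an action for every next-time formula, so that a single state
may have $\Theta(n)^k$ outgoing transitions. Later procedures,
developed for coalgebraic fixpoint logics, cover \ATL\ as a special
case. That of Hausmann and Schr\"oder \cite{HS} gives models with
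$n4^n$ states. That of Hausmann, Schr\"oder and Egger \cite{HSE}
solves, in time $2^{O(n)}$, a B\"uchi game with up to $3^n$ nodes, and
gives models with at most $3^n$ states. These are the best bounds
known to us, and they count states, not transitions. Exponential lower
bounds are inherited from dynamic logic and \CTL\ (see
\cite{FL,Luck}), but they leave the constant in the exponent open.

This paper is concerned with that constant. We measure length as in
\cite{GS}, place no bound on the number $k$ of agents, and prove the
following.
\begin{enumerate}
\item Every satisfiable formula has a model with at most $80\cdot2^n$
  transitions in total, and at most $(6n/k)^k$ at each state
  (Theorem~\ref{thm:complete}). The first bound is optimal up to a
  factor $(\log n)^{O(1)}$, even if only states are counted, and the
  second is optimal up to the constant $6$ (Theorem~\ref{thm:size}).
\item Satisfiability can be decided, and such a model built, in time
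  $4^nn^{O(1)}$. The time is $2^{n+o(n)}$ if every eventuality is
  \emph{cooperative}, that is, only asks for the existence of a run.
  It is $2^nn^{O(1)}$ if there are no eventualities
  (Theorems~\ref{thm:time}, \ref{thm:sound} and~\ref{thm:complete}).
\item For some constant $c$, no random access machine decides
  satisfiability in time $O(2^n/n^c)$, even for one-agent formulae
  without eventualities (Theorem~\ref{thm:lower}). Hence the base $2$
  is exact for both fragments in item 2.
\item Measured by the number of atoms and modal subformulae,
  \ATL-satisfiability has exactly the same time exponent as B\"uchi
  games described by circuits (Theorem~\ref{thm:equiv}).
\end{enumerate}
Thus the base of the model size is settled. For the running time of
the full logic we do not determine the base: we confine it to $[2,4]$
and identify the problem about games on which it depends.

Several ingredients are known. The successor condition of our tableau
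is the rule for coalition logic \cite{Pauly,SP}, and eventualities are
handled by a rotating focus, as in the games of \cite{LS,FLL}. The
actions in our models refine the voting scheme of \cite{GD,GS}. For
the time lower bound we adapt the simulation of random access memory
by cyclic circuits, due to Heath, Kolesnikov and Ostrovsky \cite{HKO}
and Heath \cite{Heath}. What we add is a tableau with few edges, a
voting scheme whose cost is covered by the agent names occurring in
the formula, and an encoding of computations that spends
asymptotically one symbol per bit of memory.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tableau}
presents the procedure and its complexity, and
Section~\ref{sec:correct} proves it correct and bounds the models it
produces. Section~\ref{sec:lower} contains the lower bounds and the
equivalence with B\"uchi games.

\section{Preliminaries}\label{sec:prelim}

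\subsection{ATL syntax}

Let $\Sigma=\{1,\dots,k\}$, $k\ge1$, be the set of agents. With $p$
ranging over atoms and $A$ over subsets of $\Sigma$, formulae are
given by
\[
\vp ::= p\mid\neg\vp\mid\vp\to\vp\mid\coal{A}\X\vp\mid
\coal{A}\Box\vp\mid\coal{A}\vp\U\vp .
\]
Other connectives are abbreviations, and the last three kinds of
formula are called \emph{modal}. As in \cite{GS}, the \emph{length}
counts occurrences of atoms, connectives, modal operators and agent
names. Thus $\coal{1,2}\X p$ has length $4$ and $\coal{\emptyset}\X p$
has length $2$.

For the input formula $\theta$ we write $n$ for its length, $m$ for
the number of its distinct modal subformulae, and $d$ for $m$ plus the
number of its distinct atoms. Then $m\le d\le n$, and $m$ and $d$ do
not depend on how symbols are counted. The set $\Sigma$ may contain
agents absent from $\theta$. One such agent is as good as many
\cite{WLWW,GS}, so we assume $k\le n$. This covers both the tight and
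the loose satisfiability of \cite{GS}. Logarithms are to base $2$.

An occurrence of a subformula is \emph{positive} if it lies within an
even number of negations and antecedents, and \emph{negative}
otherwise. The \emph{eventualities} of $\theta$ are the formulae
$\coal{A}\vp\U\psi$ that occur positively, with \emph{goal} $\psi$,
and the formulae $\neg\coal{A}\Box\vp$ such that $\coal{A}\Box\vp$
occurs negatively, with goal $\neg\vp$. Those of the forms
$\coal{\Sigma}\vp\U\psi$ and $\neg\coal{\emptyset}\Box\vp$ are
\emph{cooperative}.

\subsection{ATL semantics}

A \emph{concurrent game model} has a non-empty set $S$ of states, each
labelled with a set of atoms. At a state $s$, each agent $a$ has a
finite non-empty set $D_a(s)$ of actions, and each \emph{move vector}
$\sigma\in D(s)=\prod_aD_a(s)$ leads to a state $\delta(s,\sigma)$.
The \emph{size} of the model is the number $\sum_s|D(s)|$ of its
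transitions. An \emph{$A$-move} selects an action for each member of
$A$.

For $X\subseteq S$, let $\Pre_A(X)$ be the set of states at which
there is an $A$-move all of whose extensions to move vectors lead into
$X$. Its dual $\dPre_A(X)=S\setminus\Pre_A(S\setminus X)$ is the set
of states at which every $A$-move has an extension leading into $X$.
Note that $\Pre_\Sigma=\dPre_\emptyset$. We use the semantics in its
fixpoint form \cite{AHK,GD}. The set $\|\vp\|$ of states satisfying
$\vp$ obeys the Boolean clauses and
\begin{align*}
\|\coal{A}\X\vp\|&=\Pre_A(\|\vp\|),\\
\|\coal{A}\Box\vp\|&=\nu X.\ \|\vp\|\cap\Pre_A(X),\\
\|\coal{A}\vp\U\psi\|&=\mu X.\ \|\psi\|\cup(\|\vp\|\cap\Pre_A(X)).
\end{align*}
We write $s\Vdash\vp$ for $s\in\|\vp\|$.

\subsection{Machines and B\"uchi games}

Running times refer to a deterministic random access machine (RAM)
with the usual arithmetic and bitwise instructions. An algorithm with
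time bound $t$ is required to use numbers of $O(\log t)$ bits.

A \emph{B\"uchi game} is a finite directed graph whose vertices are
divided between two players, Eve and Adam, and in which some vertices
are \emph{accepting}. The owner of the current vertex chooses the next
one. A player who cannot move loses, and Eve wins an infinite play iff
it visits accepting vertices infinitely often. In algorithms, a dead
end is given a loop and is made accepting iff it is Adam's. We use the
following facts about graphs with $N$ vertices and $M\ge N$ edges.
\begin{description}
\item[(G1)] Eve's winning set is what remains when the following step
  is repeated until nothing changes: find the vertices from which she
  cannot force a visit to an accepting vertex, and delete all vertices
  from which Adam can force a visit to one of these. Given her winning
  set, a positional winning strategy can be computed in time $O(M)$.
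  This is classical; see \cite{CH}.
\item[(G2)] Eve's winning set can be computed in time $O(N^2)$
  \cite{CH}.
\item[(G3)] The set of vertices reachable from a fixed vertex can be
  maintained explicitly under edge deletions, deterministically, in
  total time $M^{1+o(1)}$ \cite{BCK}.
\end{description}

\section{A sparse tableau for \ATL-satisfiability}\label{sec:tableau}

\subsection{Brief description of the procedure}

The tableau is a B\"uchi game. Eve proposes a \emph{state}, which is a
truth assignment to the atoms and next-time formulae. Adam replies
with a \emph{prestate}, which lists demands that some successor of
that state has to meet. Eve then proposes a state meeting them, and so
on. One eventuality at a time is in focus, and Eve loses if Adam can
keep it unfulfilled forever.

Joining states directly to prestates could take exponentially many
edges per vertex. We let the players reach their choices by adding or
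removing one element at a time, so that intermediate vertices are
shared. Move vectors do not appear until a model is extracted.

\subsection{Construction phase}

We assume $m\ge1$, since otherwise a truth table and a one-state model
suffice. Let $\chi_1,\dots,\chi_m$ be the modal subformulae of
$\theta$, let $A_i$ be the coalition of $\chi_i$, and write
$[m]=\{1,\dots,m\}$. Put $\omega_i=\vp$ if $\chi_i=\coal{A_i}\X\vp$,
and $\omega_i=\chi_i$ otherwise. The next-time formula of $i$ is
$\eta_i=\coal{A_i}\X\omega_i$.

We first dispose of the grand coalition. Call $i$ \emph{flipped} if
$A_i=\Sigma$, and put
\[
(C_i,\gamma_i)=\begin{cases}
(\emptyset,\neg\omega_i)&\text{if $i$ is flipped},\\
(A_i,\omega_i)&\text{otherwise}.\end{cases}
\]
Then $C_i\ne\Sigma$, and $\coal{C_i}\X\gamma_i$ is equivalent to
$\neg\eta_i$ if $i$ is flipped and to $\eta_i$ otherwise. We define
sets $\Pos,\Neg\subseteq[m]$ as follows. An unflipped $i$ is in $\Pos$
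iff $\chi_i$ occurs positively, and in $\Neg$ iff it occurs
negatively. For a flipped $i$ the two conditions are exchanged.

\begin{definition}
A \emph{tableau state} is a pair $\D=(V,Z)$, where $V$ is a set of
atoms of $\theta$ and $Z\subseteq[m]$. We put $\D\models p$ iff
$p\in V$. We put $\D\models\eta_i$ iff $i\in Z$ for unflipped $i$, and
iff $i\notin Z$ for flipped $i$. The relation extends to subformulae
of $\theta$ by the Boolean clauses and by reading $\chi_i$ as
\[
\eta_i,\qquad \vp\wedge\eta_i,\qquad \psi\vee(\vp\wedge\eta_i)
\]
when it is $\coal{A_i}\X\vp$, $\coal{A_i}\Box\vp$,
$\coal{A_i}\vp\U\psi$, respectively. Here the $\eta_i$ are treated as
$m$ separate propositional letters. Finally,
$Y(\D)=\{i:\D\models\gamma_i\}$.
\end{definition}

\begin{definition}
Put $C_0=\Sigma$. A \emph{prestate} is a pair $(I,j)$ with
$I\subseteq[m]$ and $j\in\{0,\dots,m\}\setminus I$. It \emph{mentions}
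the elements of $I\cup\{j\}$. It is \emph{coherent} if the $C_i$,
$i\in I$, are pairwise disjoint subsets of $C_j$. It is a
\emph{successor} of $Z$ if it is coherent, $I\subseteq Z\cap\Pos$, and
$j\in(\Neg\setminus Z)\cup\{0\}$.
\end{definition}

The prestate $(I,j)$ demands $\gamma_i$ for all $i\in I$ and, if
$j\neq0$, also $\neg\gamma_j$.

Let $E$ be the set of those $i$ for which $\chi_i$ gives rise to an
eventuality, and call that eventuality $\xi_i$. We say that $i\in E$
is \emph{pending} at $\D$ if $\D$ satisfies $\xi_i$ but not its goal.
Call $i$ \emph{direct} if it is an unflipped until or a flipped box,
and \emph{dual} otherwise. Checking the four cases shows that, if $i$
is pending at $(V,Z)$, then
\begin{equation}\label{eq:pending}
\begin{array}{ll}
\xi_i\equiv\gamma_i\text{ and }i\in Z\cap\Pos&\text{if $i$ is direct},\\
\xi_i\equiv\neg\gamma_i\text{ and }i\in\Neg\setminus Z&\text{if $i$ is dual}.
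\end{array}
\end{equation}
The set $F$ of \emph{foci} is $E$, or $\{0\}$ if $E$ is empty; the
focus $0$ is never pending. Let $f_0=\min F$, and let $f^+$ be the
focus following $f$ in cyclic order.

Eve owns a root and vertices $\pre(I,j,f)$ and $\val(Y,f)$. Adam owns
vertices $\st(Z,f,b)$ and $\nx(I,j,f,b)$. Here $(I,j)$ is a prestate,
$Y,Z\subseteq[m]$, $f\in F$ and $b\in\{0,1\}$. For $\D=(V,Z)$ we write
$\st(\D,f)$ for $\st(Z,f,b)$, where $b=1$ iff $f$ is pending at $\D$.
The accepting vertices are those of the form $\st(Z,f,0)$. Two rules,
named after their counterparts in \cite{GS}, create the edges.

\medskip\noindent\textbf{(SR)} Eve has the following edges:
\begin{enumerate}
\item from the root to $\st(\D,f_0)$, for every $\D\models\theta$;
\item $\pre(I,j,f)\to\pre(I\cup\{i\},j,f)$, for
  $i\in[m]\setminus(I\cup\{j\})$;
\item $\pre(I,j,f)\to\val(I,f)$;
\item $\val(Y(\D),f)\to\st(\D,f)$, for every tableau state $\D$.
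\end{enumerate}

\noindent\textbf{(Next)} Adam has the following edges:
\begin{enumerate}
\item $\st(Z,f,1)\to\st(Z,f,0)$;
\item $\st(Z,f,b)\to\nx(Z\cap\Pos,j,f,b)$, for
  $j\in(\Neg\setminus Z)\cup\{0\}$;
\item $\nx(I,j,f,b)\to\nx(I\setminus\{i\},j,f,b)$, for $i\in I$;
\item $\nx(I,j,f,0)\to\pre(I,j,f^+)$, if $(I,j)$ is coherent;
\item $\nx(I,j,f,1)\to\pre(I,j,f)$, if $(I,j)$ is coherent and
  mentions $f$.
\end{enumerate}

The \emph{tableau} $\T$ is the part of this game reachable from the
root. It is \emph{open} if Eve wins from the root. Neither player can
make infinitely many moves in a row. Unless he gets stuck, Adam's turn
at $\st(Z,f,b)$ amounts to choosing a successor $(I,j)$ of $Z$ and
doing one of two things. He can always \emph{advance} the focus,
passing an accepting vertex and ending at $\pre(I,j,f^+)$. If $b=1$
and $(I,j)$ mentions $f$, he can instead \emph{keep} the focus,
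passing no accepting vertex and ending at $\pre(I,j,f)$.

\begin{example}
Take the formula $\chi_1\wedge\chi_2$ from \cite{GS}, with
$\chi_1=\coal{1}\Box\neg q$ and $\chi_2=\coal{2}p\U q$. The only
tableau state satisfying both conjuncts is $(\{p\},\{1,2\})$, and $2$
is pending at it. Adam chooses $(\{1,2\},0)$ and keeps the focus,
which forces Eve back to the same state. He can do so forever, so the
tableau is not open.
\end{example}

\subsection{Elimination phase and complexity}

The elimination phase removes the vertices from which Eve does not
win.

\begin{theorem}\label{thm:time}
Eve's winning set in $\T$, and a positional winning strategy on it,
can be computed in time $(2^d+4^m)n^{O(1)}\le4^nn^{O(1)}$. The time is
$2^{d+o(d)}n^{O(1)}$ if all eventualities of $\theta$ are cooperative,
and $2^dn^{O(1)}$ if $\theta$ has no eventualities.
\end{theorem}

\begin{proof}
There are $2^d$ tableau states. Hence $\T$ has $O(m^22^m)$ vertices
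and $O(m^32^d)$ edges, and is built in time $2^dn^{O(1)}$. The first
bound follows from (G2) and (G1).

Without eventualities, Adam can never keep the focus. Eve then loses
exactly where Adam can force the play into one of her dead ends, and
these vertices are found in linear time.

Suppose that all eventualities are cooperative. Each $f\in E$ is then
dual and has $C_f=\emptyset$. By \eqref{eq:pending}, the successors
with which Adam can keep the focus at $\st(Z,f,1)$ are the $(I,f)$
with $I\subseteq I^*=\{i\in Z\cap\Pos:C_i=\emptyset\}$. Eve can move
from $\pre(I,f,f)$ to $\pre(I^*,f,f)$, so Adam loses nothing by
choosing $I^*$. We therefore delete the vertices $\nx(I,j,f,1)$, join
$\st(Z,f,1)$ directly to $\pre(I^*,f,f)$, and declare the vertices
$\nx(I,j,f,0)$ accepting. No remaining vertex changes its winner.

Every non-accepting vertex of Adam now has two edges, of which one,
given by item 1 of (Next), leads to an accepting vertex. Run the
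algorithm in (G1). At the start of each step, the surviving vertices
of Adam have all their edges. So Eve can force a visit to an accepting
vertex iff some surviving path reaches one without using edges from
item 1. This is reachability from a single source in the reversed
graph, once a new source is joined to all accepting vertices, and (G3)
maintains it. The deletions take linear time in total if we count the
surviving edges of each vertex. Finally, the vertices $\nx(I,j,f,1)$
form an acyclic graph, and their winners follow by backward induction.
\end{proof}

\section{Soundness and completeness}\label{sec:correct}

\subsection{Soundness}

Given a model, Eve can play by describing its states. The following
standard observation lets her answer every prestate.

\begin{lemma}\label{lem:step}
Let $(I,j)$ be coherent, and let $s$ be a state of a model. If
$s\in\Pre_{C_i}(X_i)$ for all $i\in I$, and $s\in\dPre_{C_j}(X_j)$,
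then the sets $X_i$, $i\in I\cup\{j\}$, have a common element.
\end{lemma}

\begin{proof}
By coherence, the $C_i$-moves witnessing $s\in\Pre_{C_i}(X_i)$ are all
part of one $C_j$-move. Some extension of that move leads into $X_j$,
and it leads into every other $X_i$ as well.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
If $\theta$ is satisfiable, then $\T$ is open.
\end{theorem}

\begin{proof}
Fix a model of $\theta$. For a state $s$, let $\D_s$ consist of the
atoms of $\theta$ true at $s$ and the set
$\{i:s\Vdash\coal{C_i}\X\gamma_i\}$. By induction, $\D_s$ and $s$
satisfy the same subformulae of $\theta$. Eve starts by moving to
$\st(\D_s,f_0)$ for some $s\Vdash\theta$.

Suppose that, at $\st(\D_s,f)$, Adam chooses $(I,j)$. Apply
Lemma~\ref{lem:step} with $X_i=\|\gamma_i\|$ for $i\in I$, and with
$X_j=\|\neg\gamma_j\|$, or $X_j=S$ if $j=0$. This gives $s'$ with
$I\subseteq Y(\D_{s'})$ and $j\notin Y(\D_{s'})$. Eve enlarges $I$ to
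$Y(\D_{s'})$ and proceeds to $\st(\D_{s'},f')$, where $f'$ is the new
focus.

If Adam has kept the focus, Eve chooses $s'$ more carefully. By
\eqref{eq:pending}, $X_f=\|\xi_f\|$. This set is the least fixpoint of
an operator $X\mapsto G\cup(H\cap Q(X))$, where $G$ is the extension
of the goal. Here $Q=\Pre_{C_f}$ if $f$ is direct, in which case
$f\in I$, and $Q=\dPre_{C_f}$ if $f$ is dual, in which case $f=j$. Let
$X^\alpha$ be the ordinal approximants of the fixpoint, and let the
rank of $s$ be the least $\alpha$ with $s\in X^{\alpha+1}$. Since $f$
is pending, $s\notin G$, so $s\in Q(X^\alpha)$. Eve applies the lemma
with $X^\alpha$ in place of $X_f$, and obtains an $s'$ of smaller
rank.

Eve is thus never stuck, and Adam cannot keep the focus infinitely
many times in a row. Hence Eve wins.
\end{proof}

\subsection{Completeness}

To turn a winning strategy into a model, we must provide the agents
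with actions. An agent may vote only for formulae whose coalition
contains it. A negated formula is entrusted to the least agent outside
its coalition. Agents with large numbers are therefore used only for
coalitions with long names, and this keeps the number of move vectors
small. Put $g=\sum_{i\in[m]}|C_i|$.

\begin{lemma}\label{lem:votes}
For every $Z\subseteq[m]$ there are action sets $D_a$ and a map
$\pi_Z$ from $\prod_aD_a$ to the successors of $Z$, computable in
polynomial time, such that:
\begin{enumerate}
\item[(a)] for $i\in Z\cap\Pos$, some $C_i$-move has only extensions
  $\sigma$ for which $\pi_Z(\sigma)$ mentions $i$;
\item[(b)] for $j\in\Neg\setminus Z$, every $C_j$-move has an
  extension $\sigma$ for which $\pi_Z(\sigma)$ mentions $j$;
\item[(c)] $\prod_a|D_a|\le\min\{10(|\Neg|+1)2^g,\ (6n/k)^k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{keeper} of $j\in\Neg\setminus Z$ is the least agent outside
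$C_j$. Let $a_0<\dots<a_{h-1}$ be the agents that are keepers. Agent
$a$ has an idle action, an action $i$ for each $i\in Z\cap\Pos$ with
$a\in C_i$, and an action $(j,x)$ for each $j$ that it keeps and each
$x\in\{0,\dots,h-1\}$.

Given $\sigma$, let $I$ be the set of $i\in Z\cap\Pos$ such that all
members of $C_i$ play $i$. Their coalitions are pairwise disjoint. If
$h>0$, let $t$ be the sum modulo $h$ of the numbers $x$ in all the
pairs played. If $a_t$ plays a pair $(j,x)$ and $(I,j)$ is coherent,
put $\pi_Z(\sigma)=(I,j)$. In all other cases put
$\pi_Z(\sigma)=(I,0)$.

For (a), all members of $C_i$ play $i$. For (b), let $a_t$ be the
keeper of $j$. It plays $(j,x)$ with $x$ chosen to make the sum $t$,
and the other agents outside $C_j$ stay idle. Then $C_i\subseteq C_j$
for all $i\in I$, so the outcome is $(I,j)$.

For (c), let $n_a$ be the number of $i\in Z\cap\Pos$ with $a\in C_i$,
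and let $l_t\ge1$ be the number of indices kept by $a_t$. The
coalition of each such index contains all agents below $a_t$, hence at
least $t$ agents. Therefore
\begin{equation}\label{eq:budget}
\textstyle\sum_an_a+\sum_tt\,l_t\le g .
\end{equation}
We have $|D_a|=1+n_a+hl_t\le2^{n_a}(h+1)l_t$ if $a=a_t$, and
$|D_a|=1+n_a\le2^{n_a}$ if $a$ is not a keeper. For $h=0$ the product
is at most $2^g$. For $h\ge1$, using $l_t\le2^{t(l_t-1)}$ for $t\ge1$,
we get
\[
\prod_a|D_a|\le(h+1)^h\,2^{-h(h-1)/2}\,l_0\,2^g\le10\,|\Neg|\,2^g ,
\]
since $(h+1)^h2^{-h(h-1)/2}$ has its maximum $625/64$ at $h=4$.

For the other bound, put $z_a=1+n_a+(t+1)l_t$ if $a=a_t$, and
$z_a=1+n_a$ otherwise. Then $|D_{a_t}|\le\frac{h}{t+1}z_{a_t}$, and
$\sum_az_a\le k+g+m\le2n$ by \eqref{eq:budget}. The inequality of
arithmetic and geometric means gives
$\prod_a|D_a|\le\frac{h^h}{h!}(2n/k)^k\le(6n/k)^k$.
\end{proof}

Suppose that $\T$ is open, and fix a positional winning strategy of
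Eve. The states of the model $\mathcal M$ are the root and the
$\val$-vertices that occur in plays following the strategy. Such a
state $s$ has a focus $f_s$, which is $f_0$ for the root. Fix a
tableau state $\D_s=(V_s,Z_s)$ that gives rise, under (SR), to the
edge chosen at $s$. Label $s$ with $V_s$, and give it the actions of
Lemma~\ref{lem:votes} for $Z_s$.

To define $\delta(s,\sigma)$, let Adam choose $(I,j)=\pi_{Z_s}(\sigma)$
at $\st(\D_s,f_s)$, keeping the focus whenever he is allowed to. Then
follow Eve's strategy to the next $\val$-vertex $s'$, and put
$\delta(s,\sigma)=s'$. Thus $I\subseteq Y(\D_{s'})$ and
$j\notin Y(\D_{s'})$. We call this an \emph{$i$-transition} if $(I,j)$
mentions $i$.

\begin{lemma}\label{lem:trans}
The model $\mathcal M$ has the following properties.
\begin{enumerate}
\item[(a)] If $\chi_i$ occurs positively and $\D_s\models\eta_i$, then
  there is an $A_i$-move at $s$ all of whose extensions are
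  $i$-transitions to states $s'$ with $\D_{s'}\models\omega_i$.
\item[(b)] If $\chi_i$ occurs negatively and $\D_s\not\models\eta_i$,
  then every $A_i$-move at $s$ extends to an $i$-transition to a state
  $s'$ with $\D_{s'}\not\models\omega_i$.
\item[(c)] For $i\in E$, there is no infinite path of $i$-transitions
  along which $i$ is always pending.
\end{enumerate}
\end{lemma}

\begin{proof}
For unflipped $i$, parts (a) and (b) follow from the corresponding
parts of Lemma~\ref{lem:votes}. Let $i$ be flipped, so that
$A_i$-moves are move vectors and $C_i=\emptyset$. In (a) we have
$i\in\Neg\setminus Z_s$, so some move vector is an $i$-transition, and
its target falsifies $\gamma_i=\neg\omega_i$. In (b) we have
$i\in Z_s\cap\Pos$, so every move vector is an $i$-transition, and its
target satisfies $\gamma_i$.

A path as in (c) continues a play that follows Eve's strategy. The
focus is therefore advanced infinitely often, and at some point equals
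$i$. From then on it is always kept, a contradiction.
\end{proof}

\begin{lemma}\label{lem:truth}
If $\chi$ occurs positively in $\theta$ and $\D_s\models\chi$, then
$s\Vdash\chi$. If $\chi$ occurs negatively and $\D_s\not\models\chi$,
then $s\nVdash\chi$.
\end{lemma}

\begin{proof}
We use induction on $\chi$. Atoms and Boolean connectives are
immediate, and next-time formulae are covered by
Lemma~\ref{lem:trans}(a,b). Let $\chi=\chi_i$ be a box or an until,
and put $W=\{s:\D_s\models\chi_i\}$.

For a positive $\coal{A_i}\Box\vp$, the induction hypothesis and
Lemma~\ref{lem:trans}(a) give $W\subseteq\|\vp\|\cap\Pre_{A_i}(W)$.
Hence $W\subseteq\|\chi_i\|$. For a negative $\coal{A_i}\vp\U\psi$,
the hypothesis and Lemma~\ref{lem:trans}(b) show that no state outside
$W$ lies in $\|\psi\|\cup(\|\vp\|\cap\Pre_{A_i}(W))$. Hence
$\|\chi_i\|\subseteq W$.

In the two remaining cases $i\in E$. Call $s$ faulty if
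$\D_s\models\xi_i$ and $s\nVdash\xi_i$. At a faulty $s$ the goal is
false, so $i$ is pending by the induction hypothesis. We claim that
some $i$-transition leads from $s$ to a faulty state. If
$\xi_i=\coal{A_i}\vp\U\psi$, then $s\Vdash\vp$ by the hypothesis, so
$s\notin\Pre_{A_i}(\|\xi_i\|)$. The move from
Lemma~\ref{lem:trans}(a) then has an extension as claimed. If
$\xi_i=\neg\coal{A_i}\Box\vp$, then $s\Vdash\chi_i$, so some
$A_i$-move leads only into $\|\chi_i\|$. We extend it by
Lemma~\ref{lem:trans}(b). By Lemma~\ref{lem:trans}(c), it follows that
no state is faulty.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
If $\T$ is open, then $\theta$ has a model of size at most
$80\cdot2^n$, with at most $m2^m+1$ states and at most $(6n/k)^k$ move
vectors at each state. It can be written out from a positional winning
strategy in time $2^nn^{O(1)}$.
\end{theorem}

\begin{proof}
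By Lemma~\ref{lem:truth}, $\theta$ is true at the root of
$\mathcal M$. There are at most $m2^m$ $\val$-vertices, and
Lemma~\ref{lem:votes}(c) bounds the number of move vectors. Each
transition is computed in polynomial time, so only the size remains to
be bounded.

Let $x$ be the number of flipped indices and $y$ the number of until
subformulae. Then $\theta$ has at least $|\Pos|+|\Neg|$ occurrences of
modal operators, $g+x$ occurrences of agent names, and $y+1$
occurrences of atoms. So the integer $r=n-|\Pos|-g$ is at least
$|\Neg|+x+y+1$. Every $i\in E$ is an until, is flipped, or lies in
$\Neg$. Hence $|F|\le r$, and also $|\Neg|+1\le r$.

Every state other than the root is determined by a vertex
$\pre(I,j,f)$ with $I\subseteq\Pos$ and $j\in\Neg\cup\{0\}$. By
Lemma~\ref{lem:votes}(c), the size of $\mathcal M$ is at most
\[
(1+r^22^{|\Pos|})\cdot10r2^g\le20r^32^{n-r}\le80\cdot2^n .\qedhere
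\]
\end{proof}

\section{Lower bounds}\label{sec:lower}

We write $\AX$, $\AG$ and $\EX$ for $\coal{\emptyset}\X$,
$\coal{\emptyset}\Box$ and $\coal{1}\X$, and $\AF\vp$ for
$\coal{\emptyset}\top\U\vp$. Except in Theorem~\ref{thm:size}(b), only
these operators are used. The arguments work for every $\Sigma$, and
for $\Sigma=\{1\}$ they concern \CTL.

\subsection{Delay lines}

To match the base $2$, we can afford only one symbol for each bit of
memory. The formula $\AG(\bit{out}\to\AX^w\bit{in})$ has length
$w+O(1)$ and acts as a delay line: a bit written to $\bit{out}$ is
read from $\bit{in}$ exactly $w$ steps later. The line is unreliable,
since a $0$ may come back as a $1$. Forbidding this by a second
implication would double the length. We leave it to a small controller
to cope with such errors.

\begin{definition}
A \emph{controller} $K$ has memory bits $c_1,\dots,c_l$ with given
initial values, input bits $\bit{in},\bit{adam},\bit{eve}$, and a list
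of definitions $z:=\beta_z$. Each $\beta_z$ is a propositional formula
in the memory bits, the input bits and the variables defined before
$z$. The defined variables include $c'_1,\dots,c'_l$ and
$\bit{out},\bit{bad},\bit{req},\bit{acc}$. The \emph{width} of $K$ is
its number of variables, and its \emph{length} is the total length of
its definitions.

A sequence of valuations of these variables, indexed by $t\ge0$, is a
\emph{$w$-trace} if:
\begin{itemize}
\item the memory starts with its initial values, and $\bit{adam}(0)=0$;
\item all definitions hold at all times, and $c_i(t+1)=c'_i(t)$;
\item $\bit{bad}(t)=0$ and $\bit{in}(t+w)\ge\bit{out}(t)$ for all $t$;
\item if $\bit{req}(t)=1$, then $\bit{acc}(t')=1$ for some $t'\ge t$.
\end{itemize}
\end{definition}

With one definition per gate, a circuit of size $s$ contributes $O(s)$
to both width and length. In particular, a counter up to $t$, with
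resets and comparisons, costs $O(\log t)$.

Let $\iota$ be the conjunction of $\neg\bit{adam}$ and the literals
describing the initial memory, and put
\begin{align*}
\theta(K,w)=\iota\wedge\AG\Big(&\bigwedge_z(z\leftrightarrow\beta_z)
\wedge\bigwedge_i\big((c_i'\to\AX c_i)\wedge(\neg c_i'\to\AX\neg c_i)\big)
\wedge\neg\bit{bad}\\
&\wedge\EX\,\bit{adam}\wedge\EX\neg\bit{adam}
\wedge(\bit{out}\to\AX^w\bit{in})\wedge(\bit{req}\to\AF\,\bit{acc})\Big).
\end{align*}
This formula has $n=w+O(\text{length of }K)$ and
$d\le w+O(\text{width of }K)$. Its only eventuality is in the last
conjunct.

\begin{lemma}\label{lem:line}
If $s\Vdash\theta(K,w)$, then every run from $s$ is a $w$-trace, and
every state reachable from $s$ has successors with both values of
$\bit{adam}$. Conversely, $\theta(K,w)$ is satisfiable if the infinite
binary tree can be labelled with valuations so that siblings differ on
$\bit{adam}$ and all branches are $w$-traces.
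\end{lemma}

\begin{proof}
The first part restates the conjuncts. For the second, let agent $1$
choose the child, and give every other agent a single action.
\end{proof}

\subsection{The size of models}

We make the line hold a counter that has to be run down. An error can
only increase the counter, so it offers no shortcut.

\begin{theorem}\label{thm:size}
\mbox{}
\begin{enumerate}
\item[(a)] For all large $n$, some satisfiable one-agent formula of
  length at most $n$ has only models with at least
  $2^n/(\log n)^{O(1)}$ states.
\item[(b)] For all $k,q\ge1$, some satisfiable $k$-agent formula of
  length $O(kq)$ has only models in which some state has at least
  $q^k$ move vectors.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For large $w$ we give a formula of length $w+O(\log\log w)$ that
needs $2^{w-5}$ states. Put $\ell=\lceil\log w\rceil+1$, and let $W$
be the set of binary words of length $w-\ell-2$ with no factor
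$0^\ell$. By a union bound,
\[
|W|\ge2^{w-\ell-2}(1-w2^{-\ell})\ge2^{w-\ell-3}\ge2^{w-5}/w .
\]
Order $W$ by reading its words as numbers, least significant bit
first. Call an occurrence of $1$ \emph{free} if it is not immediately
followed by $\ell-1$ zeros. If $x'<x$ are in $W$, the last position at
which they differ holds a free $1$ of $x$. Conversely, changing a free
$1$ to $0$ and all earlier bits to $1$ gives a smaller word of $W$.
Doing this at the first free $1$ therefore gives the predecessor $x^-$
of $x$ in $W$, and only the least word of $W$ has no free $1$. Put
$B(x)=0^\ell1x1$, a word of length $w$.

The controller counts the consecutive zeros it reads, up to $\ell$.
Whenever it reads a $1$, the bit $\bit{eve}$ announces whether that
$1$ is free in the stream being read. The controller stores the
announcement and raises $\bit{bad}$ if it proves false. It has four
modes and starts in the first.
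\begin{description}
\item[Fill.] Write $1$. When $\bit{adam}=1$, go to Mark.
\item[Mark.] Write $\ell$ zeros, raising $\bit{req}$. Then go to Copy.
\item[Copy.] Write the bit read. After reading a $1$ immediately
  preceded by $\ell$ zeros, go to Borrow.
\item[Borrow.] On reading a free $1$, write $0$ and go to Copy.
  Otherwise write $1$. On reading $\ell$ consecutive zeros in this
  mode, raise $\bit{acc}$.
\end{description}
This controller $K$ has length $O(\log\ell)$. If it is in Copy and
reads $B(x)$ after a $1$, where $x\in W$ is not the least word, then
it writes $B(x^-)$, ends in Copy, and does not raise $\bit{acc}$.

To see that $\theta(K,w)$ is satisfiable, label the binary tree so
that $\bit{in}(t)=1$ for $t<w$, $\bit{in}(t+w)=\bit{out}(t)$, and all
announcements are true. As $\ell<w$, the announcements depend only on
the past. On a branch that enters Mark, divide the time from that
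moment on into periods of $w$ steps. In the first period only ones are
read, so $B(1\cdots1)$ is written. The counter then decreases until
$B(x)$ is read for the least $x$. The final $1$ of that block is
followed by $0^\ell$ and is not free. So the controller is still in
Borrow when it reads these zeros, and it raises $\bit{acc}$. All
branches are thus $w$-traces.

Now take any model. Follow a path from a state satisfying
$\theta(K,w)$ on which $\bit{adam}$ is first true at time $w$, and let
$s$ be the next state, at which Mark begins. Consider any continuation
from $s$. It must raise $\bit{acc}$. The bits read in its first period
were written in Fill, so $B(1\cdots1)$ is written again. Suppose that
$B(x)$ is written in some period, ending in Copy. The next block read
is $B(x)$ with some zeros changed to ones. If one of its first $\ell$
zeros were changed, the controller would never again read $0^\ell$; it
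would stay in Copy and never raise $\bit{acc}$. So the block is
$B(x')$ with $x'\in W$ and $x'\ge x$. The counter therefore drops by
at most one place in $W$ per period, and $\bit{acc}$ is not raised in
the first $|W|$ periods. A shortest path from $s$ to a state
satisfying $\bit{acc}$ thus contains at least $w|W|\ge2^{w-5}$
distinct states.

(b) Take the conjunction, over $a\le k$ and $1\le t\le q$, of
\[
\coal{a}\X(p_{a,t}\wedge\neg p_{a,t+1})\wedge\AX(p_{a,t+1}\to p_{a,t}).
\]
It is satisfied if action $t$ of agent $a$ makes exactly
$p_{a,1},\dots,p_{a,t}$ true among the atoms of $a$. In any model, the
$q$ outcomes that $a$ can enforce exclude one another, so every agent
needs $q$ actions.
\end{proof}

\subsection{Encoding computations}

We next describe $2^w$ steps of a RAM by a formula of length
$w+O(\log w)$. We pass through alternating machines that store a
single number of about $w$ bits.

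Inputs in this subsection are pairs $(w,y)$, with $w\ge2$ written in
binary and $y$ a bit string. We put $\lambda=w+|y|$. A
\emph{generator} is a fixed RAM program that stops within
$2^w\lambda^{O(1)}$ steps and uses numbers of $\lambda^{O(1)}$ bits. A
\emph{register machine} is a fixed alternating Turing machine with a
read-only input, a work tape of $O(\log\lambda)$ cells, and a
\emph{register}. This is a binary tape of
$u=w+c\lceil\log\lambda\rceil$ cells, for a constant $c$, initially
all $0$. Each control state belongs to Eve or Adam, who chooses
between two moves; the first step involves no choice. Eve wins if the
rejecting state never occurs and accepting states occur infinitely
often. It is a \emph{safety machine} if all states but the rejecting
one are accepting.

\begin{lemma}\label{lem:machine}
Fix a register machine. From $(w,y)$ one can compute, in time
$\lambda^{O(1)}$, a one-agent formula that is satisfiable iff Eve wins
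on $(w,y)$, and that has
\[
w\le n\le w+O(|y|+\log\lambda),\qquad d\le w+O(\log\lambda).
\]
It has one eventuality, and none in the case of a safety machine.
\end{lemma}

\begin{proof}
We use a delay line of length $u$. The controller stores the control
state, the work tape, the head positions, and the time modulo $u$.
This divides time into sweeps of $u$ steps. It also counts the ones
read and written in each sweep, in the manner of a Berger code
\cite{Berger}. It raises $\bit{bad}$ if the number read in a sweep
differs from the number written in the previous one, taken to be $0$
for the first sweep. Since errors only create ones, every $u$-trace
has $\bit{in}(t)=0$ for $t<u$, and $\bit{in}(t+u)=\bit{out}(t)$ for
all $t$. The line thus holds the register exactly.

When the time modulo $u$ equals the position of the register head, the
controller performs a step of the machine. It takes $\bit{in}$ as the
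scanned bit and $\bit{adam}$ or $\bit{eve}$ as the choice of the
player to move, and sends the new bit to $\bit{out}$. At other times
it copies $\bit{in}$ to $\bit{out}$. A step takes place at least once
in every $u$ time units. The flag $\bit{req}$ is always raised,
$\bit{acc}$ signals accepting states, and the rejecting state raises
$\bit{bad}$.

The scanned input symbol is obtained from the input head position by
decision trees, that is, by $O(1)$ definitions of length
$O(|y|+\log w)$. Everything else is a circuit of size
$O(\log\lambda)$. This gives the bounds for $\theta(K,u)$.

A winning strategy of Eve yields a tree as in Lemma~\ref{lem:line}.
Conversely, given a model, Eve walks through it, choosing successors
whose value of $\bit{adam}$ matches Adam's moves and reading her own
moves from $\bit{eve}$. The resulting run is a $u$-trace, so she wins.
For a safety machine, omit the last conjunct of $\theta(K,u)$.
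\end{proof}

The usual alternating simulation of a RAM stores both a time and an
address, which would cost at least $2w$ bits. The next lemma avoids
this. Its first two steps, single-use memory and online routing,
follow the ideas of \cite{HKO,Heath}. We give the details because we
need the routing network to be traversable in place.

\begin{lemma}\label{lem:table}
Let a generator output a bit string $T$. There is a safety machine
such that, when it is started with an index $x$ of $T$ in its register
and a bit $\beta$ in its control state, Adam wins iff $T[x]=\beta$.
\end{lemma}

\begin{proof}
Below, ``polynomial'' means $\lambda^{O(1)}$, and the constant in $u$
is taken large enough.

\smallskip\noindent\emph{Step 1: memory that is read once.}
Keep the memory of the generator in a binary tree of polynomial depth,
indexed by addresses, in which missing subtrees stand for zeros. A
memory access fetches the tree nodes on one path and then replaces
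them by fresh copies, from the leaf upwards. Every tree node is
referred to from one place, so it is fetched at most once. Create at
most one tree node per step, and refer to it by its time of creation.

This turns the computation into a sequence of strings $\sigma_t$,
$t<2^{u-1}$, of polynomial length. The string $\sigma_t$ holds $t$,
the input, the processor state, the path being handled, and the tree
node created at time $t$, if any. It determines a \emph{request}
$a_t<2^u$. Either $a_t\le t$, and $\sigma_{t+1}$ is computed from
$\sigma_t$ and $\sigma_{a_t}$; or $a_t=2^{u-1}+t$ is a dummy request,
and $\sigma_{t+1}$ is computed from $\sigma_t$ alone. These
computations take polynomial time, and the requests are pairwise
distinct. By storing $T$ and reading it out at the end, with idle
steps as padding, we arrange that $T[x]$ is the first bit of
$\sigma_t$ for $t=2^{u-2}+2^bx$, where $b$ is a suitable constant
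multiple of $\lceil\log\lambda\rceil$.

\smallskip\noindent\emph{Step 2: a walk.}
A \emph{site} is a pair of a $u$-bit number and a label of
$O(\log\lambda)$ bits. Two sites are \emph{neighbours} if their
numbers are equal, differ in one bit, or differ by $1$. We describe a
token that moves between neighbours, carries a message of a fixed
polynomial length, and never visits a site twice. Each site keeps the
message with which the token arrived. Before moving, the token
consults one visited neighbour, by default its own site. The choice of
that neighbour, the move and the new message are computed in
polynomial time.

Round $t$ starts at $(t,\mathsf{main})$ with message $\sigma_t$. For
$0\le i\le u$, let $\rho_i$ be the number of earlier requests that
share their leading $i$ bits with $a_t$. Requests are distinct, so
$\rho_i<2^{u-i}$. Let $x_i$ consist of the leading $i$ bits of $a_t$
followed by $\rho_i$, written with $u-i$ bits. Then $x_0=t$ and
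$x_u=a_t$, and for each $i$ different rounds have different $x_i$.

For $i=0,\dots,u-1$, the token goes from $x_i$ to $x_{i+1}$ as
follows. It visits $(x_i,(i,\mathsf{enter}))$. If $\rho_i>0$, it
consults $(x_i-1,(i,\mathsf{count}))$, which was visited by the
previous request with the same leading $i$ bits. The message there
says how many earlier requests continue these bits with $0$, and how
many with $1$. The token now knows $x_{i+1}$, and it visits
$(x_i,(i,\mathsf{count}))$ with the updated counts. Let $\epsilon$ be
bit $i+1$ of $a_t$, counted from the leading end. For
$j=1,\dots,u-i$, the token visits $(z_j,(i,\epsilon,j))$, where $z_j$
takes its lowest $j$ bits from $x_{i+1}$ and the others from $x_i$.
Note that $z_{u-i}=x_{i+1}$.

Having reached $a_t$, the token consults $(a_t,\mathsf{main})$, unless
the request is a dummy. It retraces its route, which it has recorded
in its message, using primed copies of the labels. It then moves to
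$(t+1,\mathsf{main})$ with message $\sigma_{t+1}$. The walk stops at
the last $\sigma_t$.

Only the sites $(z_j,(i,\epsilon,j))$ and their primed copies could be
visited twice. Suppose that rounds $t<t'$ share such a site, and use
primes for the quantities of round $t'$. Their requests agree in the
leading $i+1$ bits, so
\[
0<\rho'_{i+1}-\rho_{i+1}\le\rho'_i-\rho_i=x'_i-x_i<2^j ,
\]
the last inequality because $x_i$ and $x'_i$ agree outside their
lowest $j$ bits. But $x_{i+1}$ and $x'_{i+1}$ agree in their lowest
$j$ bits, so $2^j$ divides $x'_{i+1}-x_{i+1}=\rho'_{i+1}-\rho_{i+1}$.
This is a contradiction.

\smallskip\noindent\emph{Step 3: verifying the walk.}
Recall the alternating simulation of polynomial time in logarithmic
space \cite{CKS}. A prover defends an entry of the computation table
of a one-tape machine by naming the entries that determine it, and the
opponent chooses one of these. Each play is finite, and ends in a win
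for one of the players or in an assertion about one input bit. The
prover can force a win or a true assertion iff the input is accepted.

Our machine lets Adam defend \emph{claims} of the form ``site $v''$ is
visited, and bit $l$ of its message is $\beta$''. For the initial
site, he acts as the prover for the computation of $\sigma_0$ from
$(w,y)$. For any other site, he names a neighbour $v$ of $v''$ and a
neighbour $v'$ of $v$. Eve may doubt that $v$, or $v'$, is visited.
Adam must then defend a claim of his choice about the first bit at
that site. Otherwise he acts as the prover for the following
polynomial-time property of $(1^w,y,v,v',v'',l,\beta,\mu,\mu')$:
\begin{quote}
a token at $v$ with message $\mu$ consults $v'$ and, finding $\mu'$
there, moves to $v''$ with a message whose bit $l$ is $\beta$.
\end{quote}
The messages $\mu$ and $\mu'$ are not stored. A final assertion about
one of their bits becomes the next claim, concerning $v$ or $v'$,
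respectively. Any other assertion is checked directly. If Adam
succeeds, the machine rejects; if he fails, it loops in an accepting
state. The register holds the number of one of the three sites. The
other two are described relative to it by $O(\log\lambda)$ bits, and
can be reached by changing the register in place.

Adam can force rejection from every true claim, by induction along the
walk. For the converse, use induction on the number of steps in which
he can force rejection. Eve's first option shows that $v$ and $v'$ are
visited. Every assertion at which his strategy can arrive is true of
their actual messages. So the displayed property holds of these
messages, and the claim is true.

Finally, the machine starts by changing $x$ in place to
$t=2^{u-2}+2^bx$, and lets Adam defend the claim that the first bit at
$(t,\mathsf{main})$ is $\beta$.
\end{proof}

\begin{lemma}\label{lem:game}
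Let a generator output a B\"uchi game with an initial vertex. There is
a register machine that, on every input, has the same winner as that
game.
\end{lemma}

\begin{proof}
Remove dead ends, insert binary trees of non-accepting vertices, and
double edges where necessary, so that every vertex has exactly two
outgoing and at most four incoming edges. This takes linear time and
preserves the winner. Number the vertices with $L-2$ bits, where
$L=w+O(\log\lambda)$ is fixed in advance, giving the initial vertex
the number $0$. Use two more bits to number the edges at each vertex.
There is then a permutation $\pi$ of $\{0,1\}^L$ such that, for each
vertex $x$ and $c\in\{0,1\}$, the first $L-2$ bits of $\pi(x,c)$ name
successor $c$ of $x$.

By the Bene\v{s}--Waksman construction \cite{Waksman}, $\pi$ is a
composition of $2L-1$ permutations, each of which changes at most the
bit in one fixed position. These positions are $1,\dots,L,\dots,1$,
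and the factors can be computed in time $2^LL^{O(1)}$. So some
generator outputs a table $T$ that lists, for each $L$-bit string, its
new bit under each factor, and the owner and acceptance status of the
vertex it names.

The machine keeps the current vertex $x$ in its register. It passes
through an accepting state if $x$ is accepting, lets the owner of $x$
append $c$, applies the factors in place, and erases the last two
bits. The other states of this loop are not accepting. Whenever an
entry of $T$ is needed, Eve announces it. Adam either agrees, or
leaves the loop for good and tries to prove the opposite value with
the machine of Lemma~\ref{lem:table}. A false announcement loses for
Eve, and challenging a true one loses for Adam. Hence the winner is
that of the B\"uchi game.
\end{proof}

\subsection{The running time}

\begin{theorem}\label{thm:lower}
There is a constant $c$ such that no RAM decides the satisfiability of
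one-agent formulae without eventualities in time $O(2^n/n^c)$.
\end{theorem}

\begin{proof}
Number the RAM programs, and let $P_w$ be the program whose number is
the exponent of $2$ in $w$. Every program is $P_w$ for infinitely many
$w$. Consider the generator that, for empty $y$, simulates $P_w$ on
input $w$ for $2^w$ steps, giving up if a number of more than $w^2$
bits would arise. It outputs $1$ if $P_w$ has accepted, and $0$
otherwise. Apply Lemma~\ref{lem:table} with $x=0$ and $\beta=1$, and
then Lemma~\ref{lem:machine}. We obtain a constant $c_0$ and formulae
$\theta_w$ without eventualities, computable in time $w^{O(1)}$, such
that $w\le|\theta_w|\le w+c_0\log w$, and $\theta_w$ is satisfiable
iff the output is $0$.

Suppose that some algorithm runs in time $O(2^n/n^{c_0+1})$. Let $P$
be the program that computes $\theta_w$ from $w$, runs this algorithm,
and accepts iff $\theta_w$ is satisfiable. It takes $O(2^w/w)$ steps
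and uses numbers of $O(w)$ bits. For a large $w$ with $P_w=P$, the
simulation therefore runs to its end. Then $P$ accepts $w$ iff the
output is $0$, that is, iff $P$ does not accept $w$.
\end{proof}

A \emph{succinct B\"uchi game} has vertex set $\{0,1\}^w$. It is given
by an initial vertex and a circuit $C$ that computes the owner, the
acceptance status and the two successors of each vertex.

\begin{theorem}\label{thm:equiv}
For every real $\kappa\ge1$, the following are equivalent.
\begin{enumerate}
\item[(i)] \ATL-satisfiability is decidable in time
  $2^{\kappa d}n^{O(1)}$.
\item[(ii)] The same holds for one-agent formulae with one eventuality.
\item[(iii)] Succinct B\"uchi games can be solved in time
  $2^{\kappa w}|C|^{O(1)}$.
\end{enumerate}
Moreover, suppose that \ATL-satisfiability is decidable in time
$2^{\kappa n}n^{O(1)}$. Then every family of B\"uchi games $G_w$ that
can be written out in time $2^ww^{O(1)}$ can be solved in time
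$2^{\kappa w}w^{O(1)}$.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). A generator can write out a
succinct game from its description $y$. Lemmas~\ref{lem:game}
and~\ref{lem:machine} then give a one-agent formula with one
eventuality that is satisfiable iff Eve wins. It has
$d\le w+O(\log|C|)$ and $n=|C|^{O(1)}$, which proves (iii).

Assume (iii). A generator can write out $\T$ from $(d,\theta)$. By
Lemma~\ref{lem:game} and Section~\ref{sec:correct}, $\theta$ is
satisfiable iff Eve wins on a certain register machine. Its
configurations have $d+O(\log n)$ bits, and its moves are computed by
a circuit that can be built in time $n^{O(1)}$. With rejecting
configurations turned into non-accepting loops, this is a succinct
B\"uchi game, which proves (i).

For the last statement, apply Lemmas~\ref{lem:game}
and~\ref{lem:machine} with empty $y$. The resulting formula has length
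$w+O(\log w)$.
\end{proof}

\section{Concluding remarks}

The smallest model of a satisfiable \ATL-formula of length $n$ has
size $2^{n\pm O(\log\log n)}$ in the worst case. This is so whether
one counts states or transitions, and whether there is one agent or
many. For formulae with cooperative eventualities, the optimal base of
the running time is $2$ as well.

Whether the full logic is decidable in time $2^{n+o(n)}$ remains open.
By Theorem~\ref{thm:equiv}, any base below $4$ would solve all
efficiently generated families of B\"uchi games with an exponent below
$2$, and we know of no such algorithm. On the other hand, a winning
strategy in $\T$, together with bounds on the number of moves to the
next accepting vertex, is described by a propositional formula of size
$2^nn^{O(1)}$. A lower bound with a base above $2$ would therefore
imply a superlinear lower bound for propositional satisfiability on
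RAMs.

Our procedure is designed for the worst case. It inspects all $2^d$
tableau states, so it is not incremental in the sense of \cite{GS}. It
can, however, be run in alternation with any incremental procedure, at
a constant factor over the faster of the two.

\end{document}
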